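# Frobenius splitting of valuation rings without $F$-finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a function field over an arbitrary field $k$ of characteristic $p>0$, and let $\nu$ be a valuation of $K/k$. We show that the valuation ring of $\nu$ is Frobenius split if and only if no finite subextension of $K/K^p$ has ramification defect, if and only if $\nu$ is monomial in some $p$-basis of $K$. This removes the $F$-finiteness hypothesis from a theorem of Datta and Smith. The same criterion holds for every valued field with $[K:K^p]$ countable, and it fails for every uncountable degree. We also construct a family of excellent DVRs whose Frobenius splitting is independent of ZFC.

## 1. Introduction

The Frobenius map of a valuation ring of characteristic $p>0$ is always pure [DS16], but it need not split. Building on [DS16, DS17, Dat21], Datta and Smith recently determined when it splits, provided that the fraction field $K$ is $F$-finite, that is, $[K:K^p]<\infty$.

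**Theorem 1.1** ([DS26, Theorems 1.2 and 1.3]). *Let $\nu$ be a valuation of an $F$-finite field $K$. Its valuation ring $\mathcal O_\nu$ is Frobenius split if and only if*
$$[\Gamma_\nu:p\Gamma_\nu][\kappa_\nu:\kappa_\nu^p]=[K:K^p].$$
*If $K$ is finitely generated over an $F$-finite field $k$ on which $\nu$ is trivial, this holds if and only if $\nu$ is an Abhyankar valuation of $K/k$.*

The same paper gives a Frobenius split, non-Abhyankar DVR over a ground field that is not $F$-finite, and asks for splitting criteria beyond the $F$-finite case. We answer this question for all function fields, and we determine the degrees $[K:K^p]$ for which the resulting criterion holds in general.

Let $\nu^p$ be the restriction of $\nu$ to $K^p$. We call $\nu/\nu^p$ *defectless* if
$$[\Gamma_L:p\Gamma_\nu][\kappa_L:\kappa_\nu^p]=[L:K^p]$$
for every finite extension $L$ of $K^p$ inside $K$. We call a $p$-basis $U$ of $K$ *monomial* if
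$$\nu\Big(\sum_\alpha c_\alpha^pu^\alpha\Big)=\min_\alpha\nu(c_\alpha^pu^\alpha)\tag{1.1}$$
for all finite sums with $c_\alpha\in K$. Here $u^\alpha$ runs over the monomials in $U$ with all exponents less than $p$.

**Theorem 1.2** (see Theorem 4.5 and Corollary 5.2). *Let $k$ be any field of characteristic $p>0$, let $K/k$ be finitely generated, and let $\nu$ be a valuation of $K/k$. The following are equivalent:*

1. *$\mathcal O_\nu$ is Frobenius split.*
2. *$\nu/\nu^p$ is defectless.*
3. *$K$ has a monomial $p$-basis.*
4. *$K$ has a monomial $p$-basis with only countably many elements outside $k$.*

*Moreover, $\nu$ is Abhyankar if and only if $K$ has a monomial $p$-basis with only finitely many elements outside $k$. Frobenius splitting is equivalent to the Abhyankar property for all valuations of $K/k$ exactly when $k$ is $F$-finite or $\operatorname{trdeg}K/k\le1$.*

When $k$ is $F$-finite, all $p$-bases of $K$ are finite, and we recover the function field case of Theorem 1.1. Over any other $k$, Frobenius splitting does not even force the value group to be finitely generated. Indeed, every non-cyclic subgroup of $\mathbf Q$ is the value group of a Frobenius split valuation ring of $k(x,y)/k$ (Theorem 5.1).

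### 1.1. Beyond function fields

The criterion comes from the following more general result.

**Theorem 1.3** (see Proposition 4.1 and Theorem 4.4). *Let $\nu$ be a valuation of a field $K$ of characteristic $p$. If $\mathcal O_\nu$ is Frobenius split, then $\nu/\nu^p$ is defectless. Conversely, if $\nu/\nu^p$ is defectless, then $K$ has a monomial $p$-basis and $\mathcal O_\nu$ is Frobenius split in each of these cases:*

- *(a) $[K:K^p]$ is countable.*
- *(b) $K$ is countably generated over a subfield that has a monomial $p$-basis, such as a subfield on which $\nu$ is trivial.*

A DVR is excellent exactly when $\nu/\nu^p$ is defectless (Lemma 2.5). For DVRs, the necessity of this condition and its sufficiency in case (a) are due to Datta and Murayama [DM20, Corollary 7.4.3]. Theorem 1.3 allows arbitrary value groups, and (b) allows uncountable degree. In another direction, Yu [Yu] proved that splitting is equivalent to the Abhyankar property for one-dimensional analytic fields over an algebraically closed field.

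Some hypothesis is needed for the converse, since Datta and Murayama constructed excellent DVRs that are not Frobenius split, using a field of Gabber [DM23]. We show that (a) is optimal, and that the subfield in (b) cannot be replaced by one whose valuation ring is merely Frobenius split, or even a complete DVR.

**Theorem 1.4** (see Theorem 6.1, Remark 6.5 and Theorem 7.1).

1. *For every uncountable cardinal $\lambda$ there is an excellent DVR that is not Frobenius split and whose fraction field has $[K:K^p]=\lambda$. For $\lambda=\aleph_1$ the residue field can be countable.*
2. *For a suitable countable field $k$, the rational function field $k(\!(t)\!)(x)$ has an excellent DVR that dominates $k[\![t]\!]$ and is not Frobenius split.*

One might hope that a finer ramification invariant would give a criterion for all valuation rings. We do not give such a criterion, and the next result is an obstruction to finding one.

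**Theorem 1.5** (see Theorem 6.1 and Remark 6.6). *There is an explicit family of excellent DVRs of cardinality $\aleph_1$, all with the same countable residue field, such that the assertion "every member is Frobenius split" is independent of ZFC, assuming ZFC is consistent.*

The positive results adapt two arguments from [DS26, §4] and combine them with a closing-off argument in the style of Kaplansky [Kap58]. Trees and uniformization of colorings, used in Section 6, are standard tools from the study of almost free modules and Whitehead's problem [She74, EM02].

### 1.2. AI disclosure

This paper was written by an AI system.

### 1.3. Notation and conventions

All fields have characteristic $p>0$, and "countable" includes finite. A valuation $\nu$ of $K$ has valuation ring $(\mathcal O_\nu,\mathfrak m_\nu,\kappa_\nu)$ and value group $\Gamma_\nu$, and $\nu(0)=\infty$. A subfield $L$ carries the restricted valuation, with value group $\Gamma_L$ and residue field $\kappa_L$.

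A Frobenius splitting is an $\mathcal O_\nu^p$-linear map $\sigma:\mathcal O_\nu\to\mathcal O_\nu^p$ with $\sigma(1)=1$. We always extend it to a $K^p$-linear map $K\to K^p$.

A *reduced monomial* has all exponents less than $p$. A set $U\subseteq K$ is *$p$-independent* if its reduced monomials are linearly independent over $K^p$, and a *$p$-basis* if they form a basis. Equivalently, the $du$ are linearly independent in, respectively a basis of, $\Omega_K=\Omega_{K/\mathbf F_p}$ [Mat89, §26].

## 2. Valuation-theoretic preliminaries

Let $K/k$ be finitely generated and let $\nu$ be a valuation of $K/k$. Put $r=\dim_{\mathbf Q}(\Gamma_\nu\otimes\mathbf Q)$ and $s=\operatorname{trdeg}\kappa_\nu/k$. Abhyankar's inequality says that $r+s\le\operatorname{trdeg}K/k$. The valuation is *Abhyankar* if equality holds. In that case $\Gamma_\nu\cong\mathbf Z^r$ and $\kappa_\nu/k$ is finitely generated [Bou, VI, §10.3].

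### 2.1. Initial forms

For any valued field $K$, consider the graded domain
$$\operatorname{gr}K=\bigoplus_{\gamma\in\Gamma_\nu}\{x:\nu(x)\ge\gamma\}/\{x:\nu(x)>\gamma\}.$$
Its nonzero homogeneous elements are the initial forms $\tilde x$ of the elements $x\in K^\times$. They are invertible, and the part of degree zero is $\kappa_\nu$.

Let $\widetilde K$ be the fraction field of $\operatorname{gr}K$. A subfield $F$ of $K$ gives a subfield $\widetilde F$ of $\widetilde K$, and this construction commutes with increasing unions. We have $\widetilde{K^p}=\widetilde K^p$, and $\widetilde F=F$ if $\nu$ is trivial on $F$. The next lemma is standard.

**Lemma 2.1.** *Let $F\subseteq L$ be subfields of $K$.*

1. *Elements $x_1,\dots,x_n\in K^\times$ satisfy $\nu(\sum c_ix_i)=\min\nu(c_ix_i)$ for all $c_i\in F$ if and only if the $\tilde x_i$ are linearly independent over $\widetilde F$. In that case the $x_i$ are linearly independent over $F$.*
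2. *If $L/F$ is finite, then $\operatorname{gr}L$ has a homogeneous basis over $\operatorname{gr}F$, and*
$$[\widetilde L:\widetilde F]=[\Gamma_L:\Gamma_F][\kappa_L:\kappa_F]\le[L:F].$$
3. *If $L/F$ is countably generated, then so is $\widetilde L/\widetilde F$.*

*Proof.* (1) Clear denominators and take homogeneous components. A linear dependence over $\widetilde F$ then becomes a nontrivial homogeneous relation over $\operatorname{gr}F$. Such a relation is exactly a cancellation among the terms of least value in some sum $\sum c_ix_i$.

(2) Choose $a_i\in L$ whose values represent the cosets of $\Gamma_F$ in $\Gamma_L$. Choose units $b_j\in L$ whose residues form a basis of $\kappa_L/\kappa_F$. The $\tilde a_i\tilde b_j$ form a basis of $\operatorname{gr}L$ over $\operatorname{gr}F$, and by (1) there are at most $[L:F]$ of them. A domain that is finite over a field is a field, so they also form a basis of $\widetilde L/\widetilde F$.

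(3) Write $L=\operatorname{Frac}A$, where $A$ is an $F$-algebra of countable dimension. By (1), the initial forms of the elements of $A$ span an $\widetilde F$-space of countable dimension. They generate the field $\widetilde L$. ∎

### 2.2. Defect and monomial sets

**Definition 2.2.** A finite extension $L/F$ is *defectless* if $[\widetilde L:\widetilde F]=[L:F]$. We call $\nu/\nu^p$ *defectless* if every finite subextension of $K/K^p$ is defectless.

By multiplicativity of degrees, subextensions of a finite defectless extension are defectless. Valued fields with $\nu/\nu^p$ defectless are known in valuation theory as inseparably defectless; see [Kuh10].

**Definition 2.3.** A set $U\subseteq K^\times$ is *monomial* if it satisfies (1.1).

By Lemma 2.1, $U$ is monomial exactly when the family $\widetilde U=(\tilde u)_{u\in U}$ is $p$-independent in $\widetilde K$. A monomial set is $p$-independent in $K$. If $U$ is a monomial $p$-basis, then the $\tilde u^\alpha$ span $\operatorname{gr}K$ over $\operatorname{gr}K^p$, so $\widetilde U$ is a $p$-basis of $\widetilde K$.

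The proof of Lemma 2.1(2) supplies our basic example. A family of units with $p$-independent residues is monomial, and it stays monomial after adding one element whose value is not in $p\Gamma_\nu$.

**Lemma 2.4.** *The extension $\nu/\nu^p$ is defectless if and only if every finite subset of $K$ lies in $K^p(U)$ for some finite monomial set $U$. In that case, if $L/K^p$ is a finite subextension, every monomial set $W\subseteq L$ extends to a monomial set $W'$ with $L=K^p(W')$.*

*Proof.* If $U$ is finite and monomial, then $K^p(U)/K^p$ has degree $p^{|U|}$, and the $p^{|U|}$ elements $\tilde u^\alpha$ are independent over $\widetilde K^p$. Hence $K^p(U)/K^p$ and its subextensions are defectless.

Conversely, suppose $L/K^p$ is finite and defectless. Since $\widetilde L$ is generated by initial forms, we can enlarge $W$ inside $L$ to a monomial set $W'$ with $\widetilde L=\widetilde K^p(\widetilde{W'})$. Then
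$$[K^p(W'):K^p]=p^{|W'|}=[\widetilde L:\widetilde K^p]=[L:K^p].\qquad∎$$

This lemma is a multiplicative version of the usual construction of valuation bases; compare [BCK18, §2]. We also need a well-known description of excellent DVRs.

**Lemma 2.5.** *A DVR $\mathcal O_\nu$ is excellent if and only if $\widehat K/K$ is separable, if and only if $\nu/\nu^p$ is defectless.*

*Proof.* A DVR is excellent exactly when its generic formal fiber is geometrically regular, which gives the first equivalence.

The extension $\widehat K/K$ is separable exactly when $\widehat K\otimes_KL$ is reduced for every finite subextension $L$ of $K^{1/p}/K$. This ring is Artinian local, and its residue field $\widehat L$ has degree $[\Gamma_L:\Gamma_\nu][\kappa_L:\kappa_\nu]$ over $\widehat K$. So it is reduced exactly when $L/K$ is defectless. Finally, Frobenius identifies $K^{1/p}/K$ with $K/K^p$. ∎

## 3. Background on $p$-bases in field extensions

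For a finitely generated extension $F'/F$, Cartier's equality [Mat89, Theorem 26.10] states that the map $F'\otimes_F\Omega_F\to\Omega_{F'}$ has finite-dimensional kernel and cokernel, and that
$$\dim\operatorname{coker}-\dim\ker=\operatorname{trdeg}F'/F.$$

**Lemma 3.1.** *Let $F'/F$ be a field extension and let $U$ be a $p$-basis of $F$.*

1. *If $F'/F$ is finitely (respectively countably) generated, then $U$ becomes $p$-independent in $F'$ after deleting finitely (respectively countably) many elements.*
2. *Suppose $F'/F$ is finitely generated, $U'\subseteq U$, and $U'\sqcup W$ is a $p$-basis of $F'$. Then $W$ is finite if and only if $U\setminus U'$ is finite, and in that case*
$$|W|=|U\setminus U'|+\operatorname{trdeg}F'/F.$$

*Proof.* (1) In the finitely generated case, the kernel above lies in the span of finitely many $du$. Delete the corresponding elements $u$. In the countably generated case, do this for each member of a countable chain of finitely generated subextensions with union $F'$.

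(2) Divide the source and target of the map by the span of $dU'$. This changes neither its kernel nor its cokernel. The quotients have dimensions $|U\setminus U'|$ and $|W|$. ∎

**Proposition 3.2.** *Let $F$ be a subfield of a valued field $K$, and let $U$ be a monomial $p$-basis of $F$. Suppose $K/F$ and $\widetilde K/\widetilde F$ are finitely generated of the same transcendence degree $d$. Then $K$ has a monomial $p$-basis with only finitely many elements outside $U$.*

*Proof.* By Lemma 3.1(1), there is a cofinite subset $U'\subseteq U$ such that $\widetilde{U'}$ is $p$-independent in $\widetilde K$. Extend it to a $p$-basis of $\widetilde K$ by the initial forms of a set $W\subseteq K^\times$. Lemma 3.1(2), applied to $\widetilde K/\widetilde F$, gives $|W|=|U\setminus U'|+d$.

The set $U'\sqcup W$ is monomial, hence $p$-independent in $K$. By Lemma 3.1(2), applied to $K/F$, any $p$-basis containing it has exactly $|W|$ elements outside $U'$. So $U'\sqcup W$ is already a $p$-basis. ∎

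The proposition applies when $K/F$ is finite, by Lemma 2.1(2). It also applies when $\nu$ is an Abhyankar valuation of $K/F$, because $\operatorname{gr}K$ is then a Laurent polynomial ring in $r$ variables over $\kappa_\nu$.

## 4. Frobenius splitting and ramification defect

We begin with two implications that hold for every valued field. The second half of the next proof is the pairing argument of [DS26, Lemma 4.3].

**Proposition 4.1.** *If $\mathcal O_\nu$ is Frobenius split, then $\nu/\nu^p$ is defectless.*

*Proof.* Let $\sigma$ be a splitting. We first find a $K^p$-linear map $\tau:K\to K^p$ with
$$\tau(1)=1\quad\text{and}\quad\tau(\mathfrak m_\nu)\subseteq\mathfrak m_\nu.$$

Suppose $\Gamma_\nu$ has no least positive element. Then every $\gamma>0$ satisfies $\gamma\ge2\delta$ for some $\delta>0$, and by iteration $\gamma\ge p\delta$ for some $\delta>0$. Thus every element of $\mathfrak m_\nu$ has the form $y^pz$ with $y\in\mathfrak m_\nu$ and $z\in\mathcal O_\nu$. We can take $\tau=\sigma$.

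Otherwise $\mathfrak m_\nu=\pi\mathcal O_\nu$. The ideal $\sigma(\pi^j\mathcal O_\nu)$ of $\mathcal O_\nu^p$ is the unit ideal for $j=0$ and is proper for $j=p$. Choose $j$ such that it is the unit ideal for $j$ and is proper for $j+1$. Choose $a\in\pi^j\mathcal O_\nu$ with $\sigma(a)=1$, and put $\tau(x)=\sigma(ax)$.

Now let $L/K^p$ be a finite subextension. Choose $x_1,\dots,x_m\in L$ whose initial forms are a basis of $\operatorname{gr}L$ over $\operatorname{gr}K^p$. For $y\in L^\times$ we can write
$$y^{-1}=\sum_ic_ix_i+z,\qquad c_i\in K^p,\quad\nu(z)>\nu(y^{-1}).$$
Multiplying by $y$ and applying $\tau$ gives $1=\sum_ic_i\tau(x_iy)+\tau(zy)$. Since $\tau(zy)\in\mathfrak m_\nu$, some $\tau(x_iy)$ is nonzero. Hence $y\mapsto(\tau(x_iy))_i$ is an injective $K^p$-linear map $L\to(K^p)^m$. This gives $[L:K^p]\le m=[\widetilde L:\widetilde K^p]$. ∎

**Lemma 4.2.** *If $K$ has a monomial $p$-basis, then $\mathcal O_\nu$ is Frobenius split.*

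*Proof.* As in [DS26, Theorem 4.5], let $\sigma(x)$ be the coefficient of $1$ in the expansion $x=\sum c_\alpha^pu^\alpha$. Then $\sigma$ is $K^p$-linear and $\sigma(1)=1$. By (1.1), $\nu(\sigma(x))\ge\nu(x)$. ∎

The next result closes the circle of implications. It allows the set $U$ to have any cardinality.

**Proposition 4.3.** *Suppose $\nu/\nu^p$ is defectless and $K=K^p(U\cup X)$, where $U$ is monomial and $X$ is countable. Then $K$ has a monomial $p$-basis with only countably many elements outside $U$.*

*Proof.* For a countably generated subextension $N$ of $K/K^p$, let $E(N)\subseteq\Omega_{\widetilde K}$ be the $\widetilde K$-span of $d\widetilde N$. It has countable dimension by Lemma 2.1(3).

The differentials $d\tilde u$, for $u\in U$, are linearly independent. The intersection of their span with $E(N)$ lies in the span of countably many of them. The remaining ones are therefore linearly independent modulo $E(N)$.

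We can thus construct countable sets $\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U$ such that, with $N_n=K^p(X\cup U_n)$,
$$\{d\tilde u:u\in U\setminus U_{n+1}\}\text{ is linearly independent modulo }E(N_n).$$
Put $U_\infty=\bigcup U_n$ and $N=\bigcup N_n$. Since $E(N)=\bigcup E(N_n)$, the $d\tilde u$ with $u\in U\setminus U_\infty$ are linearly independent modulo $E(N)$.

The field $N$ is the union of a countable chain of finite extensions of $K^p$. Applying Lemma 2.4 along this chain gives a countable monomial set $W$ with $N=K^p(W)$. The $d\tilde w$, for $w\in W$, are linearly independent and lie in $E(N)$. Hence $W\sqcup(U\setminus U_\infty)$ is monomial. It generates $K$ over $K^p$, because $N$ contains $X\cup U_\infty$. ∎

**Theorem 4.4.** *Let $K$ be a valued field. Assume that either*

- *(a) $[K:K^p]$ is countable, or*
- *(b) $K$ is countably generated over a subfield $F$ that has a monomial $p$-basis.*

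*Then $\mathcal O_\nu$ is Frobenius split if and only if $\nu/\nu^p$ is defectless, if and only if $K$ has a monomial $p$-basis. In case (b), that basis can be chosen with only countably many elements outside $F$.*

*Proof.* By Proposition 4.1 and Lemma 4.2, it suffices to find sets $U$ and $X$ as in Proposition 4.3. In case (a), take $U=\emptyset$.

In case (b), let $U_F$ be a monomial $p$-basis of $F$, and write $K=F(Y)$ with $Y$ countable. By Lemma 2.1(3), $\widetilde K/\widetilde F$ is countably generated. By Lemma 3.1(1), there is a subset $U\subseteq U_F$ with countable complement such that $\widetilde U$ is $p$-independent in $\widetilde K$. Then $U$ is monomial in $K$, and we take $X=Y\cup(U_F\setminus U)$. ∎

### 4.1. Function fields

**Theorem 4.5.** *Let $K/k$ be finitely generated and let $\nu$ be a valuation of $K/k$. Conditions (1)–(4) of Theorem 1.2 are equivalent. Moreover, $\nu$ is Abhyankar if and only if $K$ has a monomial $p$-basis with only finitely many elements outside $k$.*

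*Proof.* Every $p$-basis of the trivially valued field $k$ is monomial. So Theorem 4.4(b) gives the equivalence of (1)–(4). If $\nu$ is Abhyankar, Proposition 3.2 gives the required $p$-basis.

Conversely, let $U'\sqcup W$ be a monomial $p$-basis with $U'\subseteq k$ and $W$ finite. Extend $U'$ to a $p$-basis $U$ of $k$. By Lemma 3.1(2), the number $m=|U\setminus U'|$ is finite and
$$|W|=m+\operatorname{trdeg}K/k.$$
The family $U'\sqcup\widetilde W$ is $p$-independent in $\widetilde K$, hence in the subfield $k(\widetilde W)$. Applying Lemma 3.1(2) to this subfield gives
$$|W|\le m+\operatorname{trdeg}k(\widetilde W)/k.$$
Therefore $\operatorname{trdeg}K/k\le\operatorname{trdeg}\widetilde K/k$.

Choose $x_1,\dots,x_r\in K^\times$ whose values form a basis of $\Gamma_\nu\otimes\mathbf Q$. Every initial form has a positive power in $\kappa_\nu(\tilde x_1,\dots,\tilde x_r)$. Hence $\operatorname{trdeg}\widetilde K/k\le r+s$, and $\nu$ is Abhyankar. ∎

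**Corollary 4.6.** *Let $\mathcal O_\nu$ be a DVR of a function field $K/k$, with $k$ arbitrary. Then $\mathcal O_\nu$ is excellent if and only if it is Frobenius split, if and only if it is a free $\mathcal O_\nu^p$-module.*

*Proof.* The first equivalence follows from Lemma 2.5 and Theorem 4.5. Given a monomial $p$-basis, multiply its reduced monomials by $p$-th powers so that their values lie in $\{0,\dots,p-1\}$. By (1.1), they then form a basis of $\mathcal O_\nu$ over $\mathcal O_\nu^p$. Conversely, in any such basis some coordinate of $1$ is a unit, and that coordinate yields a splitting. ∎

**Remark 4.7.** By Lemma 2.4, defectlessness is expressed by first-order axioms for valued fields. If it holds, then any countable elementary subfield has a Frobenius split valuation ring, by Theorem 4.4(a). So every first-order consequence of Frobenius splitting already follows from defectlessness.

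## 5. Frobenius split valuations whose value groups are not finitely generated

**Theorem 5.1.** *Suppose $k$ is not $F$-finite, and let $\Gamma$ be a non-cyclic subgroup of $\mathbf Q$. Then $k(x,y)/k$ has a valuation with value group isomorphic to $\Gamma$, residue field $k$, and Frobenius split valuation ring.*

*Proof.* We use a classical sequence of blow-ups, taking $p$-independent constants as the centers. After rescaling,
$$\Gamma=\bigcup_n(q_0\cdots q_{n-1})^{-1}\mathbf Z$$
for integers $q_n\ge2$. Choose distinct elements $u_0,u_1,\dots$ of a $p$-basis $U$ of $k$. In $K=k(x,y)$ define
$$x_0=x,\qquad x_1=y,\qquad w_n=x_n/x_{n+1}^{q_n},\qquad x_{n+2}=w_n-u_n.$$
Then $K=k(x_n,x_{n+1})$ for all $n$, and $x_n=x_{n+1}^{q_n}(u_n+x_{n+2})$. Put $R_n=k[x_n,x_{n+1}]_{(x_n,x_{n+1})}$. The ring $R_{n+1}$ dominates $R_n$, and $w_n$ is a unit of $R_{n+1}$ with residue $u_n$.

*Step 1: the valuation.* For $f\in k[x_n,x_{n+1}]$ not divisible by $x_n$, let $\rho(f)$ be the order of vanishing of $f(0,x_{n+1})$ at $0$. Give $x_n$ weight $q_n$ and $x_{n+1}$ weight $1$. Let $e$ be the least weight of a term of $f$, so that $e\le\rho(f)$. Substitution gives
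$$f=x_{n+1}^ef',\qquad f'\in k[x_{n+1},x_{n+2}],$$
where $f'(0,x_{n+2})$ is a nonzero polynomial of degree at most $e/q_n$. Thus $\rho(f')\le\rho(f)/2$, and after finitely many steps $\rho$ is zero.

It follows that every element of $K^\times$ is a unit of some $R_n$ times an integer power of $x_n$. Hence $\bigcup R_n$ is the ring of a valuation $\nu$ with residue field $k$. Its value group is generated by the $\nu(x_n)>0$. Since $\nu(x_n)=q_n\nu(x_{n+1})$, this group is isomorphic to $\Gamma$.

*Step 2: there is no defect.* Fix a finite subset of $K$. There is a finite set $S\subseteq U\setminus\{u_0,u_1,\dots\}$ such that, for all large $n$, the subset lies in
$$K^p(S,u_0,\dots,u_{n-1},x,y)=K^p(S,u_0,\dots,u_{n-1},w_n,x_{n+1}).$$
The generators on the right, other than $x_{n+1}$, are units with $p$-independent residues.

If $p$ divides only finitely many $q_m$, then $\nu(x_{n+1})\notin p\Gamma_\nu$ for large $n$. The generators then form a monomial set.

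Otherwise, choose a large $n$ with $p\mid q_{n+1}$. Since $x_{n+1}=x_{n+2}^{q_{n+1}}w_{n+1}$, we may replace the generator $x_{n+1}$ by $w_{n+1}$, a unit with residue $u_{n+1}$. Again the generators form a monomial set.

By Lemma 2.4, $\nu/\nu^p$ is defectless. Theorem 4.5 finishes the proof. ∎

**Corollary 5.2.** *Let $K/k$ be a function field. Its Abhyankar valuations have Frobenius split valuation rings. The converse holds for all valuations of $K/k$ if and only if $k$ is $F$-finite or $\operatorname{trdeg}K/k\le1$.*

*Proof.* Theorem 4.5 gives the first assertion, and also the converse when $k$ is $F$-finite. In transcendence degree at most one, every valuation is Abhyankar.

In the remaining case, choose a transcendence basis $x,y,s_3,\dots,s_d$ and put $k'=k(s_3,\dots,s_d)$. This field is not $F$-finite. Theorems 5.1 and 4.5 give a valuation of $k'(x,y)/k'$ with value group $\mathbf Q$ and a monomial $p$-basis. Any extension of it to $K$ has a monomial $p$-basis by Proposition 3.2, so its ring is Frobenius split. Its value group is not finitely generated, so it is not Abhyankar. ∎

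## 6. Excellent DVRs whose Frobenius splitting is undecidable

Let $T$ be the set of finite binary strings and let $\mathcal C=\{0,1\}^{\mathbf N}$. For $b\in\mathcal C$, write $b|n=(b(0),\dots,b(n-1))$. Put
$$k=\mathbf F_p(x_s:s\in T),\qquad N_n=p\,(n+1)!,$$
where the $x_s$ are indeterminates. Let $\nu$ be the $t$-adic valuation on $k(\!(t)\!)$.

Given $B\subseteq\mathcal C$ and a *coloring* $c:B\times\mathbf N\to\{0,1\}$, define
$$z_b=\sum_{n\ge0}\big(x_{b|n}+c(b,n)\big)t^{N_n},\qquad K_c=k(t,z_b:b\in B),\qquad V_c=K_c\cap k[\![t]\!].$$
Then $V_c$ is a DVR with residue field $k$ and completion $k[\![t]\!]$. For $A\subseteq B$, let $c_A(b,n)$ be $1$ if $b\in A$ and $0$ otherwise.

**Theorem 6.1.** *Every $V_c$ is excellent. Moreover:*

1. *If $c(b,n)=b(n)$, then $V_c$ is Frobenius split if and only if $B$ is countable.*
2. *If $|B|=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, then $V_{c_A}$ fails to be Frobenius split for some $A\subseteq B$.*
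3. *If $|B|=\aleph_1$, Martin's axiom holds and $\aleph_1<2^{\aleph_0}$, then $V_{c_A}$ is Frobenius split for every $A\subseteq B$.*

The proof uses three lemmas.

**Lemma 6.2.** *The ring $V_c$ is excellent, and $[K_c:K_c^p]=\max(\aleph_0,|B|)$.*

*Proof.* Let $B_0\subseteq B$ be finite. Choose $n$ so large that the strings $b|n$, for $b\in B_0$, are distinct. The element
$$w_b=t^{-N_n}\Big(z_b-\sum_{m<n}\big(x_{b|m}+c(b,m)\big)t^{N_m}\Big)$$
is a unit with residue $x_{b|n}+c(b,n)$. Hence
$$\{t\}\cup\{x_s:|s|<n\}\cup\{w_b:b\in B_0\}$$
is monomial. Replacing each $w_b$ by $z_b$ does not change the field that this set generates over $K_c^p$. These fields exhaust $K_c$, so Lemmas 2.4 and 2.5 show that $V_c$ is excellent.

Comparing degrees shows that $t$, the $x_s$ and the $z_b$ are together $p$-independent. They therefore form a $p$-basis, which gives the second assertion. ∎

The obstruction to splitting comes from gaps in the expansions of $p$-th powers. For $D\ge1$, let $S_D$ be the set of integers
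$$m+p(N_{n_1}+\dots+N_{n_r}),\qquad0\le m\le D,\quad0\le r\le D,$$
with repeated indices allowed. Let $G_D$ be the $k$-space of power series whose exponents all lie in $S_D$, and put
$$H_D=\{P/Q:P,Q\in G_D,\ \nu(Q)\le D\}.$$
These sets increase with $D$. We have $G_DG_D\subseteq G_{2D}$, and hence $H_D-H_D\subseteq H_{2D}$. The ring $\bigcup_DG_D$ contains $k[t]$ and every $z_b^p$. Therefore
$$K_c^p\subseteq\bigcup_DH_D\quad\text{for every coloring }c.\tag{6.1}$$

**Lemma 6.3.** *For each $D$ there is an integer $n(D)\ge1$ with the following property. If $n\ge n(D)$, $h\in H_D$, and $g\in k[t]$ has degree at most $N_{n-1}$, then $\nu(h-g)\ne N_n$.*

*Proof.* Write $h=P/Q$ as above. If $\nu(h-g)=N_n$, then $P-Qg$ has an exponent in the interval $[N_n,N_n+D]$.

Every element of $S_D$ is either at most $D+pDN_{n-1}$ or at least $pN_n$. So every exponent of $P-Qg$ is either at most $D+(pD+1)N_{n-1}$ or at least $pN_n$. Since $N_n/N_{n-1}\to\infty$, both ranges miss $[N_n,N_n+D]$ for large $n$. ∎

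The next lemma extends the coefficientwise splitting of [DS26, §5] to arbitrarily many series.

**Lemma 6.4.** *Suppose there is a function $f:T\to\{0,1\}$ such that, for each $b\in B$, we have $c(b,n)=f(b|n)$ for all large $n$. Then $V_c$ is Frobenius split.*

*Proof.* Replace the generators $x_s$ of $k$ by $x_s+f(s)$, and change each $z_b$ by a polynomial in $\mathbf F_p[t]$. This reduces us to the case $c=0$.

Let $\phi:k\to k^p$ be the $k^p$-linear map that fixes $1$ and kills all other reduced monomials in the $x_s$. Define
$$\Phi\Big(\sum_ma_mt^m\Big)=\sum_{p\mid m}\phi(a_m)t^m.$$
This map is $k^p(\!(t^p)\!)$-linear, fixes $1$, and preserves $k[\![t]\!]$. It suffices to prove that $\Phi(K_c)\subseteq K_c^p$.

Consider a reduced monomial $y=x^\alpha t^i\prod_{b\in B_0}z_b^{j_b}$. Choose $n$ larger than the length of every string occurring in $x^\alpha$, and such that the $b|n$, for $b\in B_0$, are distinct. Put $R=\mathbf F_p[t,x_s:|s|<n]$ and $r_b=\sum_{m\ge n}x_{b|m}t^{N_m}$. Since $z_b-r_b\in R$, we can expand
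$$y=\sum_lg_l\prod_{b\in B_0}r_b^{l_b},\qquad g_l\in R,\quad0\le l_b<p.$$

Consider a summand with some $l_b>0$. The variables $x_{b|m}$ with $m\ge n$ occur in no factor other than $r_b^{l_b}$. So each coefficient of the summand is a polynomial that is homogeneous of degree $l_b$ in these variables. Each of its monomials has an exponent between $1$ and $p-1$, and is killed by $\phi$. Consequently $\Phi(y)=\Phi(g_0)\in k^p[t^p]\subseteq K_c^p$. ∎

*Proof of Theorem 6.1.* Excellence is Lemma 6.2. Any splitting $\sigma$ of $V_c$ preserves each ideal $t^{N_n}V_c$, so
$$\sigma(z_b)=\sum_n\big(\sigma(x_{b|n})+c(b,n)\big)t^{N_n}\quad\text{in }k[\![t]\!].\tag{6.2}$$

(1) If $B$ is countable, apply Theorem 4.4(a). Suppose $B$ is uncountable and $\sigma$ is a splitting. By (6.1), there is a $D$ such that $\sigma(z_b)\in H_D$ for uncountably many $b$. Two of these, $b$ and $b'$, first differ at an index $n\ge n(2D)$. Since $b|n=b'|n$, equation (6.2) gives
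$$\sigma(z_b)-\sigma(z_{b'})\equiv\pm t^{N_n}\pmod{t^{N_{n+1}}}.$$
The left side lies in $H_{2D}$. This contradicts Lemma 6.3 with $g=0$.

(2) Suppose every $V_{c_A}$ has a splitting $\sigma_A$. There are $2^{\aleph_1}$ subsets $A$, but only $2^{\aleph_0}$ possible families $(\sigma_A(x_s))_{s\in T}$ in $k[\![t]\!]$. So two distinct subsets $A$ and $A'$ give the same family. We may assume there is some $b\in A\setminus A'$.

Subtract the two instances of (6.2) for this $b$. By (6.1), the result $h=\sum_nt^{N_n}$ lies in some $H_D$. This contradicts Lemma 6.3 with $g=\sum_{m<n}t^{N_m}$ and $n$ large.

(3) We use a theorem of Silver. Under Martin's axiom, if $B\subseteq\mathcal C$ has cardinality less than $2^{\aleph_0}$, then every subset of $B$ is a relative $F_\sigma$ set [MS70; Mil95, §5]. So there are closed sets $C_j\subseteq\mathcal C$ with
$$B\setminus A=B\cap\bigcup_jC_{2j},\qquad A=B\cap\bigcup_jC_{2j+1}.$$
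For $s\in T$, let $j(s)$ be the least $j$ such that $s$ is an initial segment of a point of $C_j$, or $0$ if there is no such $j$. Put $f(s)=j(s)\bmod2$.

Given $b\in B$, let $j$ be least with $b\in C_j$. Since $C_0,\dots,C_{j-1}$ are closed, $j(b|n)=j$ for large $n$. Thus $f(b|n)=c_A(b,n)$ for large $n$, and Lemma 6.4 applies. ∎

**Remark 6.5.** Taking $|B|=\aleph_1$ in Theorem 6.1(1) proves Theorem 1.4(1) for $\lambda=\aleph_1$. For larger $\lambda$, adjoin $\lambda$ further indeterminates to $k$. In Lemma 6.2, one includes finitely many of them in each monomial set, and the degree becomes $\lambda$. Lemma 6.3 and the proof of non-splitting are unchanged.

**Remark 6.6.** The hypothesis $2^{\aleph_0}<2^{\aleph_1}$ follows from the continuum hypothesis. Martin's axiom together with $\aleph_1<2^{\aleph_0}$ can be forced without collapsing cardinals [ST71]. So Theorem 1.5 holds for the family of all $V_{c_A}$ with $|B|=\aleph_1$.

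In fact, start with a model of the continuum hypothesis and a non-split ring from Theorem 6.1(2). The same ring becomes Frobenius split in such a forcing extension. Its value group, its residue field and its finite extensions do not change.

## 7. An excellent DVR of $k(\!(t)\!)(x)$ that is not Frobenius split

Let $k=\mathbf F_p(u_1,u_2,\dots)$, with the $u_n$ indeterminates, and let $F=k(\!(t)\!)$. Choose $a_n\in\overline{\mathbf F}_p$ with $a_n\notin\mathbf F_p(a_1,\dots,a_{n-1})$. Put $\ell_m=k(a_1,\dots,a_m)$ and $\ell=\bigcup_m\ell_m$. Since $a_n\notin\ell_{n-1}$, the $a_n$ with $n>m$ are linearly independent over $\ell_m$. Define
$$x=\sum_{n\ge1}a_nu_nt^{pn},\qquad K=F(x)\subseteq\ell(\!(t)\!),\qquad V=K\cap\ell[\![t]\!].$$

**Theorem 7.1.** *The element $x$ is transcendental over $F$. The DVR $V$ is excellent and is not Frobenius split.*

We first note that $\widehat K=\ell(\!(t)\!)$. Indeed, suppose $a_1,\dots,a_{n-1}\in\widehat K$. Subtracting the first $n-1$ terms of $x$ shows that $a_n$ lies in the residue field of $\widehat K$. Hensel's lemma then puts the root of unity $a_n$ in $\widehat K$. Note also that $a_n\in\widehat K^p$, because finite fields are perfect.

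**Lemma 7.2.** *The element $x$ is transcendental over $F$, and $V$ is excellent.*

*Proof.* Since $k[\![t]\!]$ is excellent, every finite subset of $F$ lies in $F^p(W)$ for a finite monomial set $W$. The extension $\ell(\tilde t)/k(\tilde t)$ is separable, so $W$ remains monomial in $\widehat K$. Hence $F$ and $\widehat K^p$ are linearly disjoint over $F^p$. Thus a $p$-basis $U$ of $F$ is $p$-independent in $\widehat K$.

Suppose $x=\sum_{i=1}^rg_i^pf_i$ with $g_i\in\widehat K$ and $f_i\in F$. Apply $\partial/\partial u_n$ coefficientwise. This derivation preserves $F$, and it gives $a_nt^{pn}\in\sum_iFg_i^p$ for every $n$. That is impossible, because the $a_n$ are linearly independent over $k$ and hence over $F$.

Therefore $U\sqcup\{x\}$ is a $p$-basis of $K$ that remains $p$-independent in $\widehat K$. So $\widehat K/K$ is separable, and $V$ is excellent by Lemma 2.5. Lemma 3.1(2) gives $\operatorname{trdeg}K/F=1$. ∎

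*Proof of Theorem 7.1.* Suppose $\sigma$ is a splitting of $V$. It extends continuously to a $\widehat K^p$-linear map $\widehat K\to\widehat K^p$.

Put $E=F^p=k^p(\!(t^p)\!)$. For an $E$-subspace $H\subseteq\widehat K^p$, the leading coefficients of its elements, together with $0$, form a $k^p$-subspace $\overline H\subseteq\ell^p$. Since $E$ is complete and discretely valued, $\dim\overline H=\dim H$ whenever $H$ is finite-dimensional. It follows that an arbitrary $H$ is finite-dimensional if and only if $\overline H\subseteq\ell_m^p$ for some $m$.

*Step 1: for every $g\in K$, the $E$-space $\sigma(Fg)$ is finite-dimensional.* Otherwise, choose $f_m\in F$ such that $\sigma(f_mg)$ is nonzero with leading coefficient outside $\ell_m^p$. After multiplying by powers of $t^p$, we may assume that $f_m\to0$ and that the values of the $\sigma(f_mg)$ strictly increase. For each sequence $\epsilon$ of zeros and ones, the element
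$$h_\epsilon=\sigma\Big(g\sum_m\epsilon_mf_m\Big)=\sum_m\epsilon_m\sigma(f_mg)$$
lies in $K^p=E(x^p)$. For some $D$, uncountably many $\epsilon$ have $h_\epsilon$ equal to a quotient of polynomials in $x^p$ of degree at most $D$.

The polynomials of degree at most $2D$ form a finite-dimensional $E$-space, so their leading coefficients as Laurent series lie in one field $\ell_{m_0}^p$. The same then holds for all nonzero differences of these $h_\epsilon$. But two of these sequences first differ at some $m\ge m_0$. The corresponding difference has leading coefficient outside $\ell_m^p$, a contradiction.

*Step 2.* Put $H=\sigma(F)$ and choose $m$ with $\overline H\subseteq\ell_m^p$. For $f\in F$, set
$$y(f)=\sum_{n>m}a_nt^{pn}\sigma(u_nf)=\sigma(xf)-\sum_{n\le m}a_nt^{pn}\sigma(u_nf).$$
The map $y$ is $E$-linear. By Step 1 and the second expression, its image is finite-dimensional. So its kernel $F_0$ has finite codimension in $F$.

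The $a_n$ with $n>m$ are linearly independent over $\ell_m$, so the terms of least value in the first expression cannot cancel. Hence $\sigma(u_nF_0)=0$ for all $n>m$.

The maps $f\mapsto\sigma(u_nf)$, for $n>m$, therefore lie in the finite-dimensional space $\operatorname{Hom}_E(F/F_0,H)$. So some nontrivial $E$-linear combination $g$ of the $u_n$ satisfies $\sigma(gF)=0$. The $u_n$ are linearly independent over $E$, so $g\neq0$ and $gF=F$. This contradicts $\sigma(1)=1$. ∎
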